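\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,times}

\numberwithin{equation}{section}
\newcounter{stm}[section]
\renewcommand{\thestm}{\thesection.\arabic{stm}}
\newenvironment{statement}[1]
  {\par\medskip\refstepcounter{stm}\noindent{\bf #1~\thestm}:~}
  {\hfill\rule{1ex}{1ex}\par\medskip}
\newenvironment{proof}
  {\par\noindent{\bf Proof:}~}{\hfill$\Box$\par\medskip}
\newcommand{\otp}{\mathbin{\underline{\otimes}}}
\newcommand{\antip}{\mathsf{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dbr}[1]{(\!(#1)\!)}

\begin{document}
\title{\Large\sf Coproducts of plethysms from power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the Main Theorem of Fauser, Jarvis, King and
Wybourne, which evaluates the outer coproduct of a plethysm $\Phi[\Xi]$ of
Schur function series. Both sides of their formula are ring homomorphisms in
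$\Phi$. When $\Phi$ is the power sum $p_n$, the formula is the coproduct of
$\Xi$ with every variable raised to the $n$th power. These two observations
make up the proof. Littlewood's rules for plethysms of sums, differences and
products are not used, and neither is plethysm in two alphabets. The two parts
of the theorem become cases of one identity, which extends to series $\Xi$ with
infinitely many terms. A superfluous antipode in the printed form of the second
part is removed. The coproduct of the series $M_\pi$ and the
$\pi$-Newell-Littlewood formula are recovered as applications.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the character theory of the classical groups can be carried out inside
the ring $\Lambda$ of symmetric functions. In Littlewood's treatment \cite{Li},
restriction from $\mathsf{GL}(n)$ to an orthogonal or symplectic subgroup
amounts to skewing by an infinite series of Schur functions. Products of
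subgroup characters are then controlled by the coproduct of that series.
Accounts of this mechanism are given by Fauser and Jarvis \cite{FJ} in Hopf
algebraic terms, and by Shimozono and Zabrocki \cite{SZ} in plethystic
notation.

Fauser, Jarvis, King and Wybourne \cite{FJKW} extended the method to formal
characters of the subgroup $\mathsf{H}_\pi$ that fixes a tensor of any symmetry
type $\pi$. The series required are plethysms, and the Main Theorem of
\cite[section 4.2]{FJKW} supplies their coproducts.\footnote{All references to
\cite{FJKW} are to the arXiv text of May 2005.} Part i) evaluates
$\Delta(\Phi[s_\pi])$ for an arbitrary series $\Phi$. Part ii) evaluates
$\Delta(s_\pi[\Xi])$ for a finite integer combination $\Xi$ of Schur functions.
The combined formula for $\Delta(\Phi[\Xi])$ is not written out there, on
account of its complexity.

The derivation in \cite{FJKW} extends plethysm to arguments in
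$\Lambda\otimes\Lambda$ and shows that it commutes with $\Delta$. The resulting
expression is then expanded by repeated use of three rules quoted from
Littlewood, for $F[A+B]$, $F[AB]$ and $F[A-B]$. The later accounts
\cite{FJK05} and \cite[section 2.5]{FJK10} take the same approach. The same
ingredients appear in the theory of plethories of Tall and Wraith \cite{TW} and
Borger and Wieland \cite[section 1]{BW}, where the expansion rules are built
into the assertion that $\Lambda$ is a plethory.

We show that all of these intermediate identities can be omitted. The right
hand side of the final formula is a composite of ring homomorphisms, so only its
values on the power sums matter, and there its multiple sum of products
collapses to a single sum. Testing on power sums is a classical device and we
claim no credit for it. It is standard in the theory of $\lambda$-rings
\cite{Kn,Mac}, Loehr and Remmel \cite{LR} base their exposition of the rules of
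plethysm on it, and it has been used for a plethystic chain rule in \cite{DFO}.
The point made here is that one such test, applied to the theorem itself,
replaces the proofs of the four auxiliary identities together with the
calculation that assembles them.

Section \ref{sec:basic} contains the definitions. The Main Theorem is stated and
proved in section \ref{sec:main}, and parts i) and ii) of \cite{FJKW} are read
off in section \ref{sec:parts}. Section \ref{sec:Mpi} treats the series $M_\pi$
and products of $\pi$-characters. Appendix \ref{app} confirms that the textbook
definitions used here agree with those of \cite{FJKW}.

\section{Symmetric functions and Schur function series}\label{sec:basic}

\subsection{Basic operations}

An identity between integral symmetric functions may be checked over
$\mathbb{Q}$, so we let $\Lambda$ be the ring of symmetric functions of
$x=(x_1,x_2,\ldots)$ with rational coefficients. It is the polynomial ring
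$\mathbb{Q}[p_1,p_2,\ldots]$ on the power sums $p_n=\sum_i x_i^n$
\cite[I.2]{Mac}. We identify $A\otimes B\in\Lambda\otimes\Lambda$ with
$A(x)B(y)$, and write $x^n$ for $(x_1^n,x_2^n,\ldots)$. All homomorphisms are
unital homomorphisms of $\mathbb{Q}$-algebras.

The outer coproduct $\Delta$, the inner coproduct $\delta$, the antipode
$\antip$ and the plethysm $F\mapsto F[A]$ are the homomorphisms given by
\begin{align}\label{eq:defs}
\Delta p_n&=p_n\otimes1+1\otimes p_n, &
\delta p_n&=p_n\otimes p_n, &
\antip p_n&=-p_n, &
p_n[A]&=A(x^n);
\end{align}
see \cite[I.5 Ex.~25, I.7 Ex.~20, I.8]{Mac}. Thus $\Delta F=F(x,y)$, while
$\delta F$ is $F$ evaluated on the products $x_iy_j$. In Littlewood's notation
the Schur function $s_\lambda$ is $\{\lambda\}$, and $F[A]$ is $A\otp F$.

Any iteration of $\Delta$ with $N$ outputs is the homomorphism
$\Delta_N:\Lambda\to\Lambda^{\otimes N}$ with
\begin{align}\label{eq:DeltaN}
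\Delta_N\,p_n=\sum_{k=1}^N 1^{\otimes(k-1)}\otimes p_n\otimes1^{\otimes(N-k)}.
\end{align}
Here $\Delta_1=\Id$, and $\Delta_0$ is the counit. As in \cite{FJKW}, round and
square Sweedler indices refer to the outer and inner coproducts:
\begin{align}
\Delta_NF&=\sum F_{(1)}\otimes\cdots\otimes F_{(N)}, &
\delta F&=\sum F_{[1]}\otimes F_{[2]}.
\end{align}

\subsection{Series}

A Schur function series $\Phi$ is regarded as an element $\sum_m\Phi_mt^m$ of
$\Lambda[[t]]$, and the maps above act on each coefficient separately. Then
$\Phi[\Xi]$ is defined for every $\Xi$, with no question of convergence. If
$\Phi_m$ is homogeneous of degree $m$ and $\Xi$ has no constant term, then
$\Phi_m[\Xi]$ has no terms of degree less than $m$, and one may put $t=1$.

\section{Hopf algebraic analysis of plethysms}

\subsection{The coproduct of a plethysm}\label{sec:main}

\begin{statement}{Theorem}\label{thm:main}({\bf Main Theorem})
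Let $\Xi\in\Lambda$, and write its coproduct in any way as
\begin{align}\label{eq:hyp}
\Xi(x,y)=\sum_{k=1}^N\varepsilon_k\,A_k(x)\,B_k(y),
\qquad A_k,B_k\in\Lambda,\quad\varepsilon_k=\pm1.
\end{align}
Put $\antip_k=\Id$ if $\varepsilon_k=1$, and $\antip_k=\antip$ if
$\varepsilon_k=-1$. Then for every Schur function series $\Phi$,
\begin{align}\label{eq:main}
\Delta(\Phi[\Xi])=\sum\ \prod_{k=1}^N
\Bigl((\antip_k\Phi_{(k)[1]})[A_k]\otimes\Phi_{(k)[2]}[B_k]\Bigr),
\end{align}
where the sum is over all Sweedler indices.
\end{statement}

\begin{proof}
Comparing coefficients of $t$, we may assume $\Phi\in\Lambda$. Each side of
(\ref{eq:main}), as a function of $\Phi$, is a composite of homomorphisms. On
the left these are a plethysm and $\Delta$. On the right they are $\Delta_N$,
then $\delta$ in each slot, then the $\antip_k$ and the plethysms, and finally
the multiplication
$(\Lambda\otimes\Lambda)^{\otimes N}\to\Lambda\otimes\Lambda$, which is a
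homomorphism because $\Lambda\otimes\Lambda$ is commutative.

It therefore suffices to take $\Phi=p_n$. In the $k$th term of
(\ref{eq:DeltaN}), the slot holding $p_n$ contributes the factor
$\varepsilon_k\,p_n[A_k]\otimes p_n[B_k]$ by (\ref{eq:defs}), and every other
slot contributes $1\otimes1$. Hence (\ref{eq:main}) reads
\begin{align}
\Xi(x^n,y^n)=\sum_{k=1}^N\varepsilon_k\,A_k(x^n)\,B_k(y^n),
\end{align}
which is (\ref{eq:hyp}) with every variable raised to the $n$th power.
\end{proof}

\subsection{Parts i) and ii), and infinite series}\label{sec:parts}

The two statements of \cite{FJKW} correspond to two choices in (\ref{eq:hyp}).
For a partition $\lambda$, list each pair $(\xi,\eta)$ as many times as the
Littlewood-Richardson coefficient $C^\lambda_{\xi\eta}$ indicates, so that
\begin{align}\label{eq:LR}
\Delta\{\lambda\}=\sum_{j=1}^{N^\lambda}
\{\xi^\lambda_j\}\otimes\{\eta^\lambda_j\},
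\qquad N^\lambda=\sum_{\xi,\eta}C^\lambda_{\xi\eta}.
\end{align}
We use Littlewood's notation here to make comparison easier.

\begin{statement}{Corollary}\label{cor:i}({\bf Main Theorem i)})
For every partition $\pi$ and every series $\Phi$,
\begin{align}\label{eq:i}
\Delta(\{\pi\}\otp\Phi)=\sum\ \prod_{k=1}^{N^\pi}
\bigl(\{\xi^\pi_k\}\otp\Phi_{(k)[1]}\bigr)\otimes
\bigl(\{\eta^\pi_k\}\otp\Phi_{(k)[2]}\bigr).
\end{align}
\end{statement}

\begin{statement}{Corollary}\label{cor:ii}({\bf Main Theorem ii)})
Let $\Xi=\sum_\lambda c_\lambda\{\lambda\}$ be a finite sum with
$c_\lambda\in\mathbb{Z}$. For every series $\Phi$, and in particular for
$\Phi=\{\pi\}$,
\begin{align}\label{eq:ii}
\Delta(\Xi\otp\Phi)=\sum\
&\prod_{\lambda:\,c_\lambda>0}\ \prod_{l=1}^{c_\lambda}\ \prod_{j=1}^{N^\lambda}
\bigl(\{\xi^\lambda_j\}\otp\Phi_{(\lambda,l,j)[1]}\bigr)\otimes
\bigl(\{\eta^\lambda_j\}\otp\Phi_{(\lambda,l,j)[2]}\bigr)\nonumber\\
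\cdot\
&\prod_{\lambda:\,c_\lambda<0}\ \prod_{l=1}^{-c_\lambda}\ \prod_{j=1}^{N^\lambda}
\bigl(\{\xi^\lambda_j\}\otp\antip\Phi_{(\lambda,l,j)[1]}\bigr)\otimes
\bigl(\{\eta^\lambda_j\}\otp\Phi_{(\lambda,l,j)[2]}\bigr),
\end{align}
where the triples $(\lambda,l,j)$ label the slots of one iterated outer
coproduct of $\Phi$.
\end{statement}

\begin{proof}
For (\ref{eq:i}), take (\ref{eq:hyp}) to be (\ref{eq:LR}) with $\lambda=\pi$.
For (\ref{eq:ii}), take $|c_\lambda|$ copies of (\ref{eq:LR}) for each
$\lambda$, all with the sign of $c_\lambda$.
\end{proof}

\begin{statement}{Remark}\label{rem:sign}
In the display of part ii) in \cite{FJKW}, the slots are reached by nested
coproducts, which by (\ref{eq:DeltaN}) gives the same map. The product over $j$
is left implicit there, and has to be understood as in part i).

There is also one difference of substance: that display puts an antipode on
\emph{both} legs $[1]$ and $[2]$ of each negative factor. By (\ref{eq:defs}),
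\begin{align}
(\antip\otimes\antip)\,\delta&=\delta, &
(\antip\otimes\Id)\,\delta&=\delta\,\antip, &
\antip^{\otimes N}\Delta_N&=\Delta_N\,\antip.
\end{align}
The first relation shows that the two antipodes cancel. For $\pi=(1)$ the
printed formula would thus give
$\Delta\Xi=\sum_\lambda|c_\lambda|\,\Delta\{\lambda\}$, which is false if some
$c_\lambda$ is negative. The argument in \cite{FJKW} correctly applies a single
antipode to the negative part, before the remaining coproducts. By the other two
relations this is equivalent to (\ref{eq:ii}), which is therefore the intended
statement.
\end{statement}

In \cite{FJKW} the series $\Xi$ is assumed to have finitely many terms. The
assumption can be dropped. For an infinite series $\Xi$, the homomorphism
$F\mapsto F[\Xi]$ is still defined by (\ref{eq:defs}), and $\Delta$ acts degree
by degree.

\begin{statement}{Proposition}\label{prop:inf}
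Let $\Xi=\sum_\lambda c_\lambda s_\lambda$ be an infinite series with integer
coefficients. Expand $\Delta\Xi$ as in the proof of Corollary \ref{cor:ii}, and
number the terms in order of nondecreasing degree. Then the right hand side of
(\ref{eq:main}), formed with the first $N$ terms, converges degree by degree to
$\Delta(\Phi[\Xi])$ as $N\to\infty$.
\end{statement}

\begin{proof}
Fix $d$. For large $N$, equation (\ref{eq:hyp}) holds modulo the ideal of terms
of degree greater than $d$ in $(x,y)$. Raising the variables to the $n$th power
maps this ideal into itself. The proof of Theorem \ref{thm:main} therefore gives
(\ref{eq:main}) modulo the same ideal.
\end{proof}

\subsection{Application to $M_\pi$ and products of $\pi$-characters}
\label{sec:Mpi}

For completeness we deduce the two consequences on which the character theory of
\cite{FJKW} rests. Put $t=1$, and let
\begin{align}
M&=\prod_i(1-x_i)^{-1}=\sum_{m\ge0}s_{(m)}, &
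L&=M^{-1}=\sum_{m\ge0}(-1)^ms_{(1^m)}.
\end{align}
The product form of $M$ and the Cauchy identity \cite[I.4]{Mac} give
\begin{align}\label{eq:M}
\Delta_NM&=M^{\otimes N}, &
\delta M&=\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\sigma s_\sigma\otimes s_\sigma.
\end{align}
For a nonempty partition $\pi$, set $M_\pi=M[s_\pi]$ and $L_\pi=L[s_\pi]$. These
series are mutually inverse, since plethysm is a homomorphism.

\begin{statement}{Corollary}\label{cor:Mpi}
We have $\Delta M_\pi=(M_\pi\otimes M_\pi)\,K_\pi$, where
\begin{align}
K_\pi=\prod_{\xi,\eta\ne(0)}
\Bigl(\sum_\sigma s_\sigma[s_\xi]\otimes s_\sigma[s_\eta]\Bigr)^{C^\pi_{\xi\eta}}.
\end{align}
\end{statement}

\begin{proof}
Insert (\ref{eq:M}) in (\ref{eq:i}). Each listed pair $(\xi,\eta)$ contributes
the factor $\sum_\sigma s_\sigma[s_\xi]\otimes s_\sigma[s_\eta]$. Now
$s_\sigma[1]=s_\sigma(1,0,0,\ldots)$ is $1$ if $\sigma$ has at most one row, and
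$0$ otherwise. So the pairs $(\pi,(0))$ and $((0),\pi)$ contribute
$M_\pi\otimes1$ and $1\otimes M_\pi$, and the others make up $K_\pi$.
\end{proof}

\begin{statement}{Example}
For $\pi=(1^2)$ the only pair of nonempty partitions is $((1),(1))$. Taking
$\Phi=M$ in (\ref{eq:main}), with $\Xi=s_{(1^2)}$ and $\Xi=-s_{(1^2)}$ in turn,
we find the familiar expansions
\begin{align}
\Delta M_{1^2}&=(M_{1^2}\otimes M_{1^2})\sum_\sigma s_\sigma\otimes s_\sigma,\\
\Delta L_{1^2}&=(L_{1^2}\otimes L_{1^2})
\sum_\sigma(-1)^{|\sigma|}s_{\sigma'}\otimes s_\sigma,
\end{align}
where $\sigma'$ is the conjugate of $\sigma$. The second line exhibits the
single antipode of Remark \ref{rem:sign}.
\end{statement}

Let $\langle\cdot\mid\cdot\rangle$ be the scalar product for which the Schur
functions are orthonormal. The skew of $F\in\Lambda$ by a series $Z$ is defined
by $\langle F/Z\mid H\rangle=\langle F\mid ZH\rangle$. Write
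$\dbr{F}=F/L_\pi$, so that the $\dbr{s_\mu}$ are the formal characters of
$\mathsf{H}_\pi$.

\begin{statement}{Corollary}({\bf $\pi$-Newell-Littlewood formula})
Multiply out $K_\pi$ as $\sum_iU_i\otimes V_i$. Then
\begin{align}
\dbr{s_\mu}\,\dbr{s_\nu}=\sum_i\dbr{(s_\mu/U_i)\,(s_\nu/V_i)},
\end{align}
and only finitely many terms are nonzero.
\end{statement}

\begin{proof}
This step follows \cite[appendix B]{FJKW}; for $\pi=(1^2)$ see also \cite{SZ}.
Since $\Delta$ is adjoint to multiplication,
$\langle(FG)/Z\mid H\rangle=\langle F\otimes G\mid\Delta Z\,\Delta H\rangle$
for all $H$. Hence $(FG)/Z=\sum(F/Z_{(1)})(G/Z_{(2)})$. Take $F=s_\mu/L_\pi$,
$G=s_\nu/L_\pi$ and $Z=M_\pi$. Corollary \ref{cor:Mpi} and $L_\pi M_\pi=1$ give
\begin{align}
(FG)/M_\pi=\sum_i(s_\mu/U_i)(s_\nu/V_i).
\end{align}
Only the finitely many terms of $K_\pi$ of degree at most $|\mu|+|\nu|$ can
contribute. Skewing by $L_\pi$ gives the result.
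\end{proof}

\section{Conclusions}

The Main Theorem of \cite{FJKW} follows from the four definitions
(\ref{eq:defs}) and the fact that the power sums generate $\Lambda$. No
expansion rule for plethysms is needed, and positive and negative coefficients
are handled together. Formula (\ref{eq:main}) also supplies the combined
expression for $\Delta(\Phi[\Xi])$, and Proposition \ref{prop:inf} removes the
finiteness condition on $\Xi$.

As in \cite{FJKW}, the applications concern formal characters in infinitely many
variables. The modification rules needed for $\mathsf{H}_\pi(n)$ at finite $n$
are a separate problem, which the present argument does not address.

\appendix
\section{Comparison of definitions}\label{app}

In \cite{FJKW} the coproducts $\Delta$ and $\delta$ are introduced as the
adjoints of the ordinary product and of the inner product $\star$. The antipode
is $s_\lambda\mapsto(-1)^{|\lambda|}s_{\lambda'}$, and plethysm is substitution
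of monomials. It is standard that these are the homomorphisms (\ref{eq:defs}).
We recall the reasons, to make plain that no theorem on plethysm is involved.

Let $\rho$ have $m_i(\rho)$ parts equal to $i$, and $\ell(\rho)$ parts in all.
Put $p_\rho=\prod_ip_i^{m_i(\rho)}$ and
$z_\rho=\prod_ii^{m_i(\rho)}m_i(\rho)!$. The Frobenius correspondence with the
characters $\chi^\lambda$ of the symmetric groups gives \cite[I.4, I.7]{Mac}
\begin{align}
\langle p_\alpha\mid p_\beta\rangle&=\delta_{\alpha\beta}\,z_\alpha, &
p_\alpha\star p_\beta&=\delta_{\alpha\beta}\,z_\alpha p_\alpha,
\label{eq:F1}\\
p_\rho&=\sum_\lambda\chi^\lambda_\rho\,s_\lambda, &
\chi^{\lambda'}_\rho&=(-1)^{|\rho|-\ell(\rho)}\chi^\lambda_\rho.
\label{eq:F2}
\end{align}

\paragraph{Outer coproduct.}
By adjointness, the coefficient of $p_\alpha\otimes p_\beta$ in $\Delta p_\rho$
is $\langle p_\rho\mid p_\alpha p_\beta\rangle/(z_\alpha z_\beta)$. By
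(\ref{eq:F1}) this is $\prod_i\binom{m_i(\rho)}{m_i(\alpha)}$ if
$\alpha\cup\beta=\rho$, and $0$ otherwise. Hence
$\Delta p_\rho=\prod_i(p_i\otimes1+1\otimes p_i)^{m_i(\rho)}$.

\paragraph{Inner coproduct.}
The corresponding coefficient in $\delta p_\rho$ is
$\langle p_\rho\mid p_\alpha\star p_\beta\rangle/(z_\alpha z_\beta)$. This is
$1$ if $\alpha=\beta=\rho$, and $0$ otherwise. Hence
$\delta p_\rho=p_\rho\otimes p_\rho$.

\paragraph{Antipode.}
By (\ref{eq:F2}),
$\antip p_\rho=(-1)^{|\rho|}\sum_\lambda\chi^\lambda_\rho s_{\lambda'}
=(-1)^{\ell(\rho)}p_\rho$.

\paragraph{Plethysm.}
Suppose that $A$ is a sum of monomials, with repetitions allowed. Substituting
them for the variables of $F$ is a homomorphism in $F$. It sends $p_n$ to the sum
of their $n$th powers, which is $A(x^n)$. To a difference $A-B$ of two such
functions, \cite{FJKW} assigns the value
$\sum F_{(1)}[A]\,(\antip F_{(2)})[B]$. This is again a homomorphism in $F$, and
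it sends $p_n$ to $A(x^n)-B(x^n)$, in agreement with (\ref{eq:defs}).

{\small
\begin{thebibliography}{99}

\bibitem{BW}
J.~Borger and B.~Wieland.
Plethystic algebra.
{\em Adv. Math.}, 194:246--283, 2005.

\bibitem{DFO}
A.~D'Andrea, E.~Fatighenti and C.~Onorati.
A plethystic chain rule.
arXiv:2508.03568, 2025.

\bibitem{FJ}
B.~Fauser and P.~D.~Jarvis.
A Hopf laboratory for symmetric functions.
{\em J. Phys. A: Math. Gen.}, 37:1633--1663, 2004.

\bibitem{FJK05}
B.~Fauser, P.~D.~Jarvis and R.~C.~King.
A Hopf algebraic approach to the theory of group branchings.
arXiv:math-ph/0508034, 2005.

\bibitem{FJK10}
B.~Fauser, P.~D.~Jarvis and R.~C.~King.
Plethysms, replicated Schur functions and series, with applications to vertex
operators.
arXiv:1006.4266, 2010.

\bibitem{FJKW}
B.~Fauser, P.~D.~Jarvis, R.~C.~King and B.~G.~Wybourne.
New branching rules induced by plethysm.
arXiv:math-ph/0505037, 2005.

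\bibitem{Kn}
D.~Knutson.
{\em $\lambda$-Rings and the Representation Theory of the Symmetric Group}.
Lecture Notes in Mathematics 308, Springer-Verlag, Berlin, 1973.

\bibitem{Li}
D.~E.~Littlewood.
{\em The Theory of Group Characters and Matrix Representations of Groups}.
Oxford University Press, 1940; second edition 1950.

\bibitem{LR}
N.~A.~Loehr and J.~B.~Remmel.
A computational and combinatorial expos\'e of plethystic calculus.
{\em J. Algebraic Combin.}, 33:163--198, 2011.

\bibitem{Mac}
I.~G.~Macdonald.
{\em Symmetric Functions and Hall Polynomials}.
Second edition, Clarendon Press, Oxford, 1995.

\bibitem{SZ}
M.~Shimozono and M.~Zabrocki.
Deformed universal characters for classical and affine algebras.
arXiv:math/0404288, 2004.

\bibitem{TW}
D.~O.~Tall and G.~C.~Wraith.
Representable functors and operations on rings.
{\em Proc. London Math. Soc.} (3), 20:619--643, 1970.

\end{thebibliography}
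}
\end{document}
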